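\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{Dilepton Measurements of Spins and Masses with Arbitrary Slepton Flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generation-dependent sleptons produce several dilepton edges. These can imitate the spin correlations of other models, and they can also coincide, concealing a mass splitting. We show that one more observable, the light-cone asymmetry of the same two leptons, removes both ambiguities. Its joint distribution with the dilepton mass is independent of the production process, and we obtain it in closed form. From it we derive sum rules that hold for any number of sleptons with any masses and mixings. We prove that a cascade whose dilepton mass shows a spin correlation remains a finite statistical distance from all slepton models, even if the neutralino masses are unknown. For a standard benchmark with known neutralino masses, fewer than 235 ideal events discriminate against every slepton spectrum. With the dilepton mass alone, at least 730 are needed against six sleptons, and no number suffices against all spectra. The joint distribution also determines every mass in the cascade, including those of sleptons that share an endpoint.
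\end{abstract}

\section{Introduction}\label{intro}

Much of what one could learn about sleptons at the LHC comes from the chain
\begin{equation}\label{chain}
\chi_2^0\to l^\pm\,\tilde l^\mp\to l^\pm l^\mp\chi_1^0\,.
\end{equation}
For a single slepton mass, the distribution of the dilepton mass $m_{ll}$ is a triangle. Its endpoint constrains the spectrum, and its shape is evidence that the slepton is a scalar.

Flavor weakens both inferences, as reviewed by Shadmi~\cite{Shadmi}. Split sleptons give a sum of triangles, which may be mistaken for a spin correlation. Conversely, sleptons of different masses may have the same endpoint. Galon and Shadmi~\cite{Galon} showed how to extract two endpoints and a mixing angle, and left the effect on spin determination open. Widths and oscillations of two states were included in~\cite{Grossman}, while the general spin analyses of~\cite{ALSW,Burns} assume a single intermediate mass.

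In this paper we allow an arbitrary slepton sector, and supplement $m_{ll}$ with the light-cone asymmetry of the lepton momenta $p_1$ and $p_2$,
\begin{equation}\label{adef}
a\equiv\frac{n\cdot(p_1-p_2)}{n\cdot(p_1+p_2)}\,,\qquad n^2=0\,.
\end{equation}
With $n$ along the beam, $a=\tanh\frac12[\ln(p_{T1}/p_{T2})-(y_1-y_2)]$, where $y_{1,2}$ are the rapidities. Neither jets nor missing energy enter. Our results are the following.

{\bf (i) The dilepton mass alone is not enough.} Sleptons can reproduce, to any accuracy, every spectrum that falls with $m_{ll}^2$ (section~\ref{mll}).

{\bf (ii) The distribution of $(m_{ll},a)$ does not depend on production.} Like the triangle, it is fixed by the decay, and it has an elementary form (section~\ref{asym}).

{\bf (iii) Sleptons obey flavor-independent sum rules.} These involve the two neutralino masses, but not the number, masses or mixings of the sleptons (section~\ref{known}).

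{\bf (iv) No slepton sector can imitate a spin correlation.} Take a cascade with finitely many intermediate states, whose $m_{ll}$ distribution is not itself a finite sum of triangles. Its $(m_{ll},a)$ distribution then stays a finite distance from those of all slepton models, whatever their masses and multiplicity (section~\ref{unknown}).

{\bf (v) The whole spectrum can be determined.} For two sleptons, the method of~\cite{Galon} yields three relations among four masses. The $(m_{ll},a)$ distribution fixes all the masses, for any finite number of sleptons (section~\ref{measure}).

Lepton momentum ratios have been used before. Nojiri, Toya and Kobayashi~\cite{Nojiri} found that the peak of $p_{T2}/p_{T1}$ gives a second mass relation as $m_{ll}\to0$. Away from this limit their distribution depends on the $\chi_2^0$ velocity. Cheng and Gu~\cite{Cheng} fitted the three masses of a single-slepton chain using $\ln(E_1/E_2)$ and the lepton angles. Boost-independent features of the energy spectra of unpolarized parents were found by Kawabata et al.~\cite{Kawabata}, and by Agashe et al.~\cite{Agashe}, who also applied them in slices of the pair mass. The variable $a$ is itself familiar. Up to a sign it is the cosine of the Gottfried--Jackson angle~\cite{GJ}, and the boost invariance of light-cone fractions is standard. What we add is its exact distribution in a cascade, and the consequences (iii)--(v) for an unknown slepton sector.

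All our results are analytic. As in~\cite{ALSW}, they refer to a perfect detector with full acceptance and no background. Cuts on the rest of the event leave the slepton predictions unchanged. Cuts on the lepton momenta or on missing energy distort them, and would have to be corrected for. We have not simulated these effects.

\section{How far flavor can distort the dilepton mass}\label{mll}

We consider one parent of mass $M$ and one invisible particle of mass $m_0$. We work at tree level with massless leptons, and sum over the two charge assignments. We neglect the interference between amplitudes in which the first (near) and second (far) leptons are interchanged, since it is suppressed by the intermediate width. Define
\begin{equation}
s=m_{ll}^2\,,\qquad \Delta=M^2-m_0^2\,,\qquad \Sigma=M^2+m_0^2\,,\qquad \Pi=M^2m_0^2\,.
\end{equation}
An intermediate state of mass squared $t\in(m_0^2,M^2)$ populates $0<s<S$, where
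\begin{equation}\label{edge}
S(t)=\frac{(M^2-t)(t-m_0^2)}{t}=\Sigma-t-\frac{\Pi}{t}\,.
\end{equation}
The endpoint takes every value between $0$ and $(M-m_0)^2$, and is unchanged under $t\to\Pi/t$.

We call a decay {\em isotropic} if its orientation in the parent rest frame is uniformly distributed, independently of the parent momentum and of the rest of the event. This holds for any scalar or unpolarized parent. It also holds for the chain~\eqref{chain} with a polarized Majorana $\chi_2^0$, as is well known (see, {\em e.g.},~\cite{Barr}). Indeed, for polarization vector $\vec\xi$, a near lepton of given helicity is distributed as $1\pm\vec\xi\cdot\hat p$. The conjugate decay has the same rate and the opposite helicity, so $\vec\xi$ cancels in the sum. The slepton then decays uniformly in its rest frame, which makes $s$ uniform on $(0,S)$.

By a {\em slepton model} we therefore mean an isotropic decay in which $t$ has an arbitrary probability distribution, and $s$ is uniform on $(0,S(t))$ at fixed $t$. This covers any number of narrow sleptons with any flavor and left-right mixings. It applies to each of the $ee$, $\mu\mu$ and $e\mu$ channels, and to their sum.\footnote{Widths and oscillations multiply the two vertices by a function of $t$ alone, and so only change the distribution of $t$. If the couplings violate CP and the splittings are comparable to the widths, conjugate rates can differ~\cite{CP}. In that case, as for a Dirac $\chi_2^0$, one must assume that the parent is unpolarized.} We treat the rates through the different sleptons as free parameters, and write discrete sums with weights $w_i$, which may be replaced by integrals.

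By a {\em finite cascade} we mean a chain with a parent of any spin $J$ and finitely many narrow intermediate states of any spins. State $i$, of mass $m_i$ and endpoint $S_i$, contributes a density $p_i(s)$ on $(0,S_i)$. This is a polynomial, of degree at most twice the spin of the state~\cite{Wang}. States of equal mass are counted as one.

Following~\cite{ALSW}, we measure the difficulty of disfavoring a distribution $Q$, when the truth is $P$, by the number of events
\begin{equation}
{\cal N}=\frac{\ln 1000}{\KL(P,Q)}\,,\qquad \KL(P,Q)=\Big\langle\ln\frac{dP}{dQ}\Big\rangle_P\,.
\end{equation}
At ${\cal N}$ events the expected log-likelihood ratio is $\ln1000$. By Jensen's inequality, any $T\ge0$ with $\av{T}_Q\le1$ gives
\begin{equation}\label{jensen}
\KL(P,Q)\ge\av{\ln T}_P\,.
\end{equation}

Consider first $s$ alone. Mixtures of uniform densities on intervals $(0,S)$ are precisely the non-increasing densities, by Khinchine's theorem~\cite{Feller}. The effect of flavor thus depends on the slope of the true density $p(s)$.

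If $p$ is non-decreasing on $(0,S)$, flavor costs nothing. For any slepton density $q$, Chebyshev's integral inequality gives $S\int_0^S pq\,ds\le1$. Taking $T=Sp$ in Eq.~\eqref{jensen} shows that no slepton model fits better than a single slepton with endpoint $S$.

If $p$ decreases, the opposite is true. A spin-1/2 intermediate state gives
\begin{equation}\label{slope}
p(s)=\frac1S\Big[1+\alpha\Big(1-\frac{2s}{S}\Big)\Big]\,,\qquad |\alpha|\le1\,.
\end{equation}
For $\alpha>0$, let $q$ be the average of $p$ over each of $k$ equal bins. This staircase is generated by $k$ sleptons with endpoints $jS/k$, $j=1,\dots,k$. In the $j$th bin from the endpoint, $Sq\ge\alpha(2j-1)/k$ and $S\int(p-q)^2ds=\alpha^2/(3k^3)$. Hence
\begin{equation}
\KL\le\int\frac{(p-q)^2}{q}\,ds\le\frac{\alpha}{3k^2}\sum_{j=1}^k\frac1{2j-1}\to0\,.
\end{equation}
For $\alpha=1$ the distance is exactly
\begin{equation}\label{stair}
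\KL=\ln2-\frac12-\frac1k\sum_{j=1}^k\frac{2j-1}{k}\ln\frac{2j-1}{k}\,.
\end{equation}
For $k=1$ this gives ${\cal N}=36$, in agreement with~\cite{ALSW}. Against two sleptons one needs ${\cal N}\ge110$, and against six, ${\cal N}\ge730$. No finite sample suffices for all $k$.

\section{The light-cone asymmetry}\label{asym}

In the parent rest frame, the lepton energies are $E_{\rm near}=(M^2-t)/2M$ and $E_{\rm far}=(s+t-m_0^2)/2M$. Their sum is $E_{ll}=(\Delta+s)/2M$. The energy asymmetry $a_*$ and the dilepton velocity $\beta$ in this frame are therefore given by
\begin{equation}\label{rest}
a_*=\frac{\Sigma-2t-s}{\Delta+s}\,,\qquad
\epsilon\equiv1-\beta^2=\frac{4M^2s}{(\Delta+s)^2}\,.
\end{equation}
Since $(\Delta+s)^2\beta^2=(\Sigma-s)^2-4\Pi$, these satisfy
\begin{equation}\label{vdef}
v\equiv\tfrac14(\Delta+s)^2(\beta^2-a_*^2)=t\,(S-s)\,.
\end{equation}
The rest frame cannot be reconstructed, but $a$ is a smeared measurement of $a_*$. We now show that the smearing is the same for all parent momenta.

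Fix $s$ and $t$ in an isotropic decay, and let lepton 1 be the near lepton. For $|x|<1$, the condition $a<x$ reads $n\cdot\ell<0$, with $\ell=(1-x)p_1-(1+x)p_2$. We have $\ell^2=-(1-x^2)s$, so in the parent frame
\[
\ell^0=E_{ll}(a_*-x)\,,\qquad |\vec\ell\,|^2=E_{ll}^2\big[(x-a_*)^2+\epsilon(1-x^2)\big]\,.
\]
Because $n$ is lightlike, $n\cdot\ell=n^0(\ell^0-|\vec\ell\,|\cos\omega)$, where $\omega$ is the angle between $\vec n$ and $\vec\ell$. The parent momentum enters through $n^0$, which does not affect the sign, and $\cos\omega$ is uniform by isotropy. Thus
\begin{equation}\label{cdf}
{\rm Prob}(a<x)=\frac12\left[1+\frac{x-a_*}{\sqrt{(x-a_*)^2+\epsilon(1-x^2)}}\right].
\end{equation}
In particular, the median of $a$ is $a_*$. Differentiating gives the density
\begin{equation}\label{kernel}
K(a;a_*,\epsilon)=\frac{\epsilon\,(1-a\,a_*)}{2\,[(a-a_*)^2+\epsilon(1-a^2)]^{3/2}}\,.
\end{equation}

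We do not know which lepton is the near one, so we assign the labels at random. The joint density for an isotropic finite cascade is then
\begin{equation}\label{joint}
F(s,a)=\frac12\sum_i p_i(s)\,\Theta(S_i-s)\big[K(a;a_i,\epsilon)+K(a;-a_i,\epsilon)\big]\,,
\end{equation}
where $a_i(s)$ is $a_*$ at $t=m_i^2$. For sleptons, $p_i=w_i/S_i$. Equation~\eqref{joint} is the two-dimensional replacement for the sum of triangles. It holds for any production process and any $n$ chosen independently of the decay, so comparing different choices of $n$ checks the isotropy assumption.

We will also need the moments of $a$. In the dilepton frame, let $\hat u$, $\hat n$ and $\hat e$ be the directions of lepton 1, of $n$, and of the parent. Then $a=-\hat u\cdot\hat n$ and $a_*=-\beta\,\hat u\cdot\hat e$. Relative to the decay, $n$ is isotropic in the parent frame. By aberration, $c=\hat n\cdot\hat e$ has density $(1-\beta^2)/[2(1-\beta c)^2]$, with uniform azimuth. The addition theorem for Legendre polynomials then gives, at fixed $s$ and $t$,
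\begin{equation}\label{legendre}
\av{P_L(a)}=g_L(\beta)\,P_L(a_*/\beta)\,,\qquad
g_L(\beta)=\frac{1-\beta^2}{2}\int_{-1}^1\frac{P_L(c)\,dc}{(1-\beta c)^2}\,.
\end{equation}
For even $L$ the labeling of the leptons is irrelevant. The two cases we use are
\begin{align}
g_2&=\frac3{\beta^2}-2-\frac{3(1-\beta^2)}{\beta^3}\,{\rm artanh}\,\beta
=\sum_{j\ge1}\frac{6\,\beta^{2j}}{(2j+1)(2j+3)}\,,\label{g2}\\
g_4&=\frac{35\,g_2}{6\beta^2}-\frac52\,g_2-\frac73
=\sum_{j\ge2}\frac{40(j-1)\,\beta^{2j}}{(2j+1)(2j+3)(2j+5)}\,.\label{g4}
\end{align}
The series show that $G\equiv\beta^2/g_2$ lies between $1$ and $5/2$, and that $g_4\ge8\beta^4/63$.

Given $M$ and $m_0$, we can therefore compute for each event the bounded quantities
\begin{align}
V_1&=\frac{(\Delta+s)^2}{6}\big[\beta^2-G\,P_2(a)\big]\,,\\
V_2&=(\Delta+s)^4\beta^4\left[\frac1{30}-\frac{P_2(a)}{21\,g_2}+\frac{P_4(a)}{70\,g_4}\right].
\end{align}
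Now $1-x^2=\frac23[1-P_2(x)]$ and $(1-x^2)^2=\frac8{15}-\frac{16}{21}P_2(x)+\frac8{35}P_4(x)$. Equations~\eqref{vdef} and~\eqref{legendre} thus imply that, at fixed $s$ and $t$,
\begin{equation}\label{unbiased}
\av{V_1}=t\,(S-s)\,,\qquad \av{V_2}=t^2(S-s)^2\,.
\end{equation}
The definitions of $V_1$ and $V_2$ make no reference to the intermediate states.\footnote{The variance can be reduced by averaging over all directions of $n$ in the laboratory. By Eq.~\eqref{legendre} applied in that frame, this replaces $P_L(a)$ with $g_L(\beta_{\rm lab})P_L(a_{\rm lab}/\beta_{\rm lab})$, where $\beta_{\rm lab}$ and $a_{\rm lab}$ are the laboratory dilepton velocity and energy asymmetry. Equation~\eqref{unbiased} is unchanged, and for a parent at rest it then holds event by event.}

\section{Determining the spin when the flavor structure is unknown}

\subsection{Known neutralino masses}\label{known}

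For a slepton, $s$ is uniform on $(0,S)$, and Eq.~\eqref{unbiased} gives
\begin{equation}\label{moments}
\begin{gathered}
\av{s}=\frac S2\,,\qquad \av{V_1}=\frac{tS}{2}\,,\qquad \av{s^2}=\frac{S^2}{3}\,,\\
\av{sV_1}=\frac{tS^2}{6}\,,\qquad \av{V_2}=\frac{t^2S^2}{3}\,,\qquad \av{s^2V_1}=\frac{tS^3}{12}\,.
\end{gathered}
\end{equation}
Averaging over $t$, we find that every slepton model satisfies
\begin{gather}
m_0^2\,\av{s}\le\av{V_1}\le M^2\av{s}\,,\label{ineq}\\
\big\langle\,V_2-2\Sigma\,sV_1+4s^2V_1+\Pi s^2\,\big\rangle=0\,.\label{sumrule}
\end{gather}
The first relation follows from $m_0^2<t<M^2$. In the second, each slepton contributes $\frac13S^2(t^2-\Sigma t+\Pi+tS)$, which vanishes by Eq.~\eqref{edge}.

Equation~\eqref{sumrule} is linear in the event counts and holds in each flavor channel. It therefore also holds after flavor subtraction, which removes flavor-symmetric backgrounds. Mixing dilutes the subtracted sample, but does not bias the sum rule.

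For comparison, an isotropic cascade with the spin-1/2 spectrum~\eqref{slope} has
\begin{equation}
\frac{\av{V_1}}{\av{s}}=\frac{3+\alpha}{3-\alpha}\,t\,,
\end{equation}
and the left side of Eq.~\eqref{sumrule} equals $\alpha S^2[5(t^2-\Pi)-2tS]/30$. For $\alpha=1$, Eq.~\eqref{ineq} is violated whenever $2t>M^2$.

To see how many events are needed, take the chain called FSFS in~\cite{ALSW}. It has a scalar parent, an intermediate fermion and $\alpha=1$. We use spectrum II of that paper, with $M=851$~GeV, $\sqrt t=824$~GeV and $m_0=800$~GeV. Let $Q$ be any slepton model with the same $M$ and $m_0$, and define
\begin{equation}
W=\frac{V_1-M^2s}{M^2(M-m_0)^2}
=\rho\Big[\frac23\beta^2-\epsilon-\frac23G\,P_2(a)\Big]\,,\qquad
\rho=\frac{(\Delta+s)^2}{4M^2(M-m_0)^2}\,.
\end{equation}
Since $s\le(M-m_0)^2$, we have $\rho\le1$ and $W\ge-8/3$. By Eq.~\eqref{ineq}, $\av{W}_Q\le0$, so we may use $T=1+3W/16\ge1/2$ in Eq.~\eqref{jensen}. The function $[x-\ln(1+x)]/x^2$ is decreasing, so $\ln(1+x)\ge x-0.773\,x^2$ for $x\ge-1/2$. Therefore
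\begin{equation}\label{klbound}
\KL(P,Q)\ge\frac3{16}\av{W}_P-0.773\cdot\frac9{256}\av{W^2}_P\,.
\end{equation}

To bound the second moment, use $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ with Eqs.~\eqref{legendre} and~\eqref{g4}. At fixed $s$ and $t$,
\[
G^2\av{P_2(a)^2}\le G^2\Big(\frac15+\frac27g_2+\frac{18}{35}g_4\Big)=(3-\beta^2)\,G-G^2\le\frac{(2+\epsilon)^2}{4}\,.
\]
The variance of $W$ at fixed $s$ and $t$ is thus at most $(2+\epsilon)^2/9$.

Now let $U=s/S$, which has density $2(1-U)$ under $P$, and set
\[
\sigma=\frac{S}{(M-m_0)^2}\simeq0.9981\,,\qquad
\tau=\frac{t}{M^2}\simeq0.9376\,,\qquad
\kappa=\frac{4M^2S}{\Delta^2}\simeq1.0607\,.
\]
At fixed $U$ the mean of $W$ is $\sigma[\tau(1-U)-U]$, and $\epsilon\le\kappa U$. Integrating over $U$,
\begin{align*}
\av{W}_P&=\frac{\sigma(2\tau-1)}{3}>0.291\,,\\
\av{W^2}_P&\le\sigma^2\Big(\frac{\tau^2}{2}-\frac\tau3+\frac16\Big)+\frac19\Big(4+\frac{4\kappa}{3}+\frac{\kappa^2}{6}\Big)<0.916\,.
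\end{align*}
Equation~\eqref{klbound} gives $\KL>0.0296$, that is,
\begin{equation}
{\cal N}<235\qquad\text{for every slepton model with these $M$ and $m_0$.}
\end{equation}
This should be compared with the numbers below Eq.~\eqref{stair}, which grow without bound with the number of sleptons. We have made no attempt to optimize $T$.

\subsection{Unknown masses and polarization}\label{unknown}

So far the slepton model was required to have the true $M$ and $m_0$, and the true decay was isotropic. The latter can fail, for example for the polarized vector parent of extra-dimension models. Neither assumption is needed for the following statement.

\medskip\noindent
{\em Let $P$ be the $(s,a)$ distribution of a finite cascade, with any production process and any parent polarization. Suppose that its density in $s$ is not a finite staircase. Then there is a constant $C_P>0$ such that $\KL(P,Q)\ge C_P$ for all slepton models $Q$, with any neutralino masses and any distribution of slepton masses.}
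\medskip

If the endpoints $S_i$ are distinct, the hypothesis just says that some $p_i$ is not constant. It cannot be dropped. An isotropic cascade with constant $p_i$, as can result from vector-like couplings~\cite{Burns}, has the same distribution~\eqref{joint} as a slepton model.

The idea of the proof is that at small $s$ each intermediate mass produces its own peak in $|a|$, as noticed in~\cite{Nojiri} for the $p_T$ ratio. The many masses needed to imitate a slope would therefore be seen. To make this precise, define
\[
\Lambda=\frac{\Delta^2}{M^2}\,,\qquad r=\frac{\Delta}{M^2}\in(0,1]\,,\qquad \zeta=\frac{M^2-t}{\Delta}\in(0,1)\,,\qquad z=|2\zeta-1|\,.
\]
Equations~\eqref{edge} and~\eqref{rest} become
\begin{equation}\label{curve}
S\,(1-r\zeta)=\Lambda\,\zeta(1-\zeta)\,,\qquad
a_*=\frac{2\zeta}{1+rs/\Lambda}-1\,,\qquad
\epsilon=\frac{4s/\Lambda}{(1+rs/\Lambda)^2}\,.
\end{equation}
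In particular $\Lambda\zeta(1-\zeta)\le S\le\Lambda$, $|a_*-(2\zeta-1)|\le2s/\Lambda$ and $\epsilon\le4s/\Lambda$.

By Eq.~\eqref{cdf}, ${\rm Prob}(|a-a_*|>d)\le1-d/\sqrt{d^2+\epsilon}\le\epsilon/(2d^2)$. Hence, for an isotropic decay at fixed $s$ and $t$, and for $0<d\le1$,
\begin{equation}\label{tail}
{\rm Prob}\big(\big||a|-z\big|>2d\big)\le\frac{2s}{\Lambda d^2}\,.
\end{equation}
For $2s/\Lambda\le d$ this follows from the preceding bounds. Otherwise the right side exceeds one.

{\em Step 1: the true distribution.} The probability of decay into a given region of phase space is ${\rm Tr}(\varrho A)$, where $\varrho$ is the spin density matrix of the parent and $A\ge0$. Since $\varrho\le1$, this is at most $2J+1$ times its unpolarized value. Thus $P$ is bounded by $2J+1$ times a density of the form~\eqref{joint}, and gives zero probability to $s=0$ and to $|a|=1$.

Let $Z\subset[0,1)$ be the finite set of values of $z$ in the true cascade. Let $B_{\delta,d}$ be the event that $s<\delta$ and that $|a|$ is more than $2d$ away from $Z$. The $p_i$ are bounded, so Eq.~\eqref{tail} gives, at fixed $d$,
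\begin{equation}\label{quadratic}
P(B_{\delta,d})=O(\delta^2)\qquad(\delta\to0)\,.
\end{equation}

{\em Step 2: the mass scale cannot run away.} Suppose that there are slepton models $Q_k$ with $\KL(P,Q_k)\to0$. By Pinsker's inequality, $Q_k\to P$ in total variation. Under $Q_k$ we have $s=SU$, with $U$ uniform on $(0,1)$ and independent of $S$.

If $\Lambda_k\to0$ along a subsequence, then $s\to0$, which contradicts Step 1. Suppose instead that $\Lambda_k\to\infty$. Since $Q_k(S>2s_0)\le2\,Q_k(s>s_0)$ for every $s_0$, the variable $S$ stays bounded in probability. Then $\zeta(1-\zeta)\le S/\Lambda_k$ and $s/\Lambda_k$ both tend to zero in probability. By Eq.~\eqref{tail}, $|a|\to1$ in probability, which again contradicts Step 1.

We may therefore pass to a subsequence with $\Lambda_k\to\Lambda\in(0,\infty)$ and $r_k\to r\in[0,1]$. The distributions $\pi_k$ of $(\zeta,S)$ live on a common compact set, so we may also assume that they converge weakly to some $\pi$. The first relation in Eq.~\eqref{curve} holds on the support of $\pi$. Under $P$, $s$ is distributed as $SU$ with $S$ drawn from $\pi$. In particular, $\pi(S=0)=0$.

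{\em Step 3: the limit has finitely many endpoints.} Suppose that the support of $\pi$ contains a point with $S=S_0>0$ and $z=z_0\notin Z$. Choose $d>0$ with $5d$ less than the distance from $z_0$ to $Z$. The open set ${\cal O}=\{|z-z_0|<d,\ S>S_0/2\}$ satisfies $\liminf\pi_k({\cal O})\ge\pi({\cal O})>0$.

Take $\delta<\min(S_0/2,\ \Lambda d^2/8)$ and $k$ large. A slepton in ${\cal O}$ gives $s<\delta$ with probability $\delta/S\ge\delta/\Lambda_k$. By Eq.~\eqref{tail}, at least half of these events have $|a|$ within $2d$ of $z$. They are then within $3d$ of $z_0$, and so belong to $B_{\delta,d}$. Hence
\[
P(B_{\delta,d})=\lim_k Q_k(B_{\delta,d})\ge\frac{\pi({\cal O})}{2\Lambda}\,\delta\,,
\]
which contradicts Eq.~\eqref{quadratic} for small $\delta$.

It follows that $z\in Z$ with $\pi$-probability one. Then $\zeta$ takes finitely many values in $(0,1)$, and by Eq.~\eqref{curve} $S$ takes finitely many values too. The density of $s=SU$ under $P$ is thus a finite staircase, contrary to the hypothesis. This completes the proof.

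The argument relies on events at small $m_{ll}$, and gives no value for $C_P$. Its content is that the number of events required is bounded independently of the slepton sector. Explicit values follow, when $M$ and $m_0$ are known, by the method of section~\ref{known}.

\section{Measuring the masses and mixings}\label{measure}

\subsection{The full spectrum}

An endpoint fixes one combination of three masses. The dependence on $a$ supplies the rest.

\medskip\noindent
{\em For an isotropic finite cascade, $F(s,a)$ determines $M$, $m_0$, the number of intermediate masses, each $m_i$ and each $p_i(s)$. This remains true if some of the endpoints coincide.}
\medskip

To prove this, fix $0<s<S$. By Eq.~\eqref{vdef} we may write $a_*=\beta\cos\vartheta$, with $0<\vartheta<\pi$ and $0<\beta<1$. The bracket in the denominator of Eq.~\eqref{kernel} is $\beta^2a^2-2a_*a+a_*^2+\epsilon$, and its zeros are
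\begin{equation}
a_\pm=\frac{\cos\vartheta\pm i\sqrt{1-\beta^2}\,\sin\vartheta}{\beta}\,.
\end{equation}
They are not real, so the numerator $1-a\,a_*$ does not vanish there, and $K$ diverges. They lie on the ellipse with foci $\pm1$ and semi-major axis $1/\beta$. Different confocal ellipses are disjoint, so $a_+$ determines $\beta$, and its real part then determines $a_*$.

Kernels with distinct $(a_*,\epsilon)$ are therefore linearly independent. Indeed, suppose that a finite combination of them vanishes on $(-1,1)$. Continue it analytically to the point $a_+$ of one term, along a path that avoids the other zeros. Only that term diverges, so its coefficient is zero.

Now suppose that two cascades, the second denoted by primes, give the same $F$. Take $s$ below all their endpoints. Exclude the finitely many $s$ at which, in either cascade, some $p_i$ vanishes or two of the numbers $\pm a_i(s)$ coincide. By linear independence, the two cascades have the same $\epsilon$, the same set $\{\pm a_i\}$ and the same coefficients.

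Since $\sqrt{s/\epsilon}=(\Delta+s)/2M$, two values of $s$ give $M=M'$ and $m_0=m_0'$. Next, for each $i$ and each allowed $s$ there is a $j$ with
\[
\Sigma-2m_i^2-s=\pm(\Sigma-2m_j'^{\,2}-s)\,,\qquad p_i(s)=p_j'(s)\,.
\]
For a given pair $(i,j)$, the lower sign can hold at only one $s$. Hence $m_i=m_j'$ for some $j$, and the polynomials $p_i$ and $p_j'$ agree at infinitely many points, so they are equal. Interchanging the two cascades shows that no state is left over, which proves the claim.

Applied to each flavor channel, this result gives the rate through each slepton separately, and hence its mixing. For $\tilde l_1=\cos\theta\,\tilde e-\sin\theta\,\tilde\mu$, for example, $\tan^4\theta=N_1^{\mu\mu}/N_1^{ee}$. No assumption about the relative rates of different sleptons is needed.

The result concerns what can be determined in principle. The overall mass scale enters Eq.~\eqref{curve}, at fixed $\Lambda$ and $\zeta$, only through $r$. It therefore becomes hard to measure for compressed spectra, where $r\ll1$.

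\subsection{Sleptons with a common endpoint}

Once $M$ and $m_0$ are known, a mass splitting can be found from moments, with no fit to the edges. By Eq.~\eqref{moments}, in any flavor channel,
\begin{equation}\label{meanmass}
\overline{m^2}\equiv\frac{\av{V_1}}{\av{s}}=\frac{\sum_iw_iS_i\,m_i^2}{\sum_iw_iS_i}\,.
\end{equation}
Consider two orthogonal selectron-smuon mixtures with mixing angle $\theta$, and let $R$ be the ratio of the total rates through $\tilde l_2$ and $\tilde l_1$. The weights are in the ratio $\cos^4\theta:R\sin^4\theta$ for $ee$, and $\sin^4\theta:R\cos^4\theta$ for $\mu\mu$~\cite{Galon}. With $R'=RS_2/S_1$,
\begin{equation}\label{split}
\overline{m^2}_{\mu\mu}-\overline{m^2}_{ee}
=\frac{R'\,(\cos^8\theta-\sin^8\theta)\,(m_2^2-m_1^2)}{(\cos^4\theta+R'\sin^4\theta)(\sin^4\theta+R'\cos^4\theta)}
\simeq\frac{\cos2\theta}{1-\frac12\sin^22\theta}\,(m_2^2-m_1^2)\,,
\end{equation}
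where the last form holds for $R'\simeq1$.

The edge separation vanishes when $m_1m_2=Mm_0$~\cite{Allanach,Shadmi}. At this point the method of~\cite{Galon} has to rely on the rate ratio $R$. Equation~\eqref{split} has no such zero, and uses only the normalized distributions.

At maximal mixing Eq.~\eqref{split} does vanish. One can then use the flavor-added sample, for which Eq.~\eqref{moments} gives
\begin{equation}
\frac{\av{V_2}}{\av{s^2}}-\frac{4\av{sV_1}^2}{\av{s^2}^2}={\rm Var}(m^2)\,.
\end{equation}
The variance on the right is taken over the sleptons, with weights $w_iS_i^2$. It is zero if and only if they all have the same mass. It thus distinguishes two split states from a single state coupled to both electrons and muons, whatever the mixing and the endpoints.

These moments are not precision observables. The variance bound of section~\ref{known} allows an error on $\overline{m^2}$ of order $M^2(M-m_0)^2/(\av{s}\sqrt N)$ for $N$ events, so resolved edges remain the better measure of a small splitting. The moments, or a likelihood fit to Eq.~\eqref{joint}, apply also when the edges coincide.

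\end{document}
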